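\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Singular limits of rotating stars]{Singular limits of rapidly rotating stars: the end of the Strauss--Wu continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strauss and Wu constructed a continuum of rotating polytropic stars of fixed mass along which either the density or the support is unbounded. We decide this alternative and describe the end of the continuum, for angular velocities with power-like decay. The density is always bounded. If the adiabatic exponent $\gamma$ lies in $(\frac43,2)$, the rotation speed is unbounded and every star that rotates fast enough is a single thin solid torus. Thus the continuum joins a ball to rings. If $\gamma\in(\frac65,\frac43)$, the rotation speed is bounded and the continuum accumulates at a star of infinite extent. The rings are found by adapting the blow up analysis of Dancer--Yan spikes due to Bartolucci, Jevnikar, Wei and Wu. The integral bounds that this analysis needs are derived from weighted virial identities.
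\end{abstract}
\maketitle

\section{Introduction}

Let $M>0$ and $p\in(1,5)$. Write points of $\R^3$ as $x=(x_1,x_2,z)$ and set $r=r(x)=(x_1^2+x_2^2)^{1/2}$. Given a rotation law $\omega(r)$, put
\[
\Phi(r)=\int_r^\infty s\,\omega(s)^2\dd s .
\]
A \emph{star} is a triple $(\rho,\kappa,\beta)$, with $\kappa\ge0$, $\beta\in\R$ and $\rho$ continuous, axisymmetric and compactly supported, which solves the free boundary problem
\begin{equation}\tag{$S_\kappa$}\label{S}
\begin{cases}
\rho=[\,V-\kappa^2\Phi(r)-\beta\,]_+^p & \text{in }\R^3,\\[1mm]
V=\Gamma*\rho,\quad \Gamma(x)=\dfrac1{4\pi|x|},\\[2mm]
\int_{\R^3}\rho\dd x=M .
\end{cases}
\end{equation}
In suitable units, a star is a steady solution of the Euler--Poisson equations for a gas which rotates about the $z$-axis with angular velocity $\kappa\omega(r)$. The pressure is proportional to $\rho^\gamma$, where $\gamma=1+\frac1p$. Every star has a horizontal plane of symmetry (Lemma \ref{lem:planes}), which we always take to be $\{z=0\}$. We denote by $D=\max\{|x|:x\in\supp\rho\}$ its outer radius.

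Slowly rotating stars have been constructed by perturbing the spherical Lane--Emden solution (\cite{Lic,Hei,JM,SW1}). For $\gamma>\frac43$, stars have also been obtained by minimizing the energy (\cite{AB,Li}). Estimates on the size and shape of rotating masses, mostly for minimizers, are found in \cite{CF,FT1,FT2,CL}. A family that starts at the sphere and leaves the perturbative regime was first constructed by Strauss and Wu. In our notation their result reads as follows.

\begin{theorem}[\cite{SW2}]\label{thm:SW}
Let $p\in(1,5)$, $p\ne3$. Assume that $r\omega^2\in L^1(0,\infty)$, that $\omega$ does not have compact support, and that $r\Phi(r)\to0$ as $r\to\infty$. Then there is a connected set $\mathcal K$ of stars which contains the non-rotating spherical star of mass $M$, and on which either $\|\rho\|_\infty$ or $D$ is unbounded.
\end{theorem}

Here connectedness refers to uniform convergence of $\rho$ together with convergence of $\kappa$ and $\beta$. For $p<3$ the density is known to stay bounded (\cite{SW2}). The theorem does not say which alternative occurs for $p>3$, whether $\kappa$ is unbounded on $\mathcal K$, or what the stars far out on $\mathcal K$ look like. To our knowledge these questions have remained open.

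Numerical computations for differential rotation show spheroids which flatten and then open into tori (\cite{Hac}). Thin self-gravitating rings have a long history, going back to Kovalevskaya, Poincar\'e and Dyson (\cite{Dys}), and rigorous results for homogeneous liquids are due to Lichtenstein (\cite{Lic}). Formal expansions for polytropic rings were given by Ostriker (\cite{Ost}). For the related continuation problem for vortex rings we refer to \cite{AT,QZ}.

\medskip

We answer these questions for rotation laws which satisfy
\begin{equation}\tag{\bf H}\label{H}
\boxed{\ \omega\in C^1([0,\infty)),\quad \omega(r)>0\text{ for large }r,\quad \lim_{r\to\infty}\frac{r\omega'(r)}{\omega(r)}=-\alpha<-\frac32 .\ }
\end{equation}
This hypothesis implies those of Theorem \ref{thm:SW}, and $\alpha=\frac32$ is the borderline exponent for them. It includes the ``$j$-constant'' law $\omega=(1+r^2)^{-1}$ which is commonly used in computations. It is convenient to set
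\[
q(r)=\kappa^2\Phi(r)+\beta,\qquad u=V-q(r),\qquad\text{so that}\qquad -\Delta V=[V-q]_+^p .
\]
We regard axisymmetric functions also as functions of $(r,z)$.

In the meridian half-plane this equation resembles the planar plasma problem $-\varepsilon^2\Delta v=[v-1]_+^p$. Bartolucci, Jevnikar, Wei and Wu (\cite{BJWW}) analysed the singular limits of that problem, building on the spikes of Dancer and Yan (\cite{DY}). A planar spike exceeds the level of its free boundary only by a logarithmically small amount. Their key idea is to rescale by this small height, which reveals a universal profile, and then to use Green's formula to exclude secondary spikes. We apply this idea with the level $1$ replaced by $q$.

In the next statement, $\phi$ is the Emden solution in the unit disk, $I_p=\int\phi^p$, and $w^*$ is the extension of $\phi$ defined in \eqref{wstar}.

\begin{theorem}\label{thm:ring}
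Let $1<p<3$ and assume \eqref{H}. The densities of all stars of mass $M$ are uniformly bounded. For a sequence of stars, the three conditions $\kappa_n\to\infty$, $\beta_n\to0$ and $D_n\to\infty$ are equivalent. Suppose that they hold, let $(r_n,0)$ be a maximum point of $u_n$, and set
\[
h_n=\frac{u_n(r_n,0)}{\phi(0)},\qquad a_n=h_n^{-\frac{p-1}2}.
\]
Then:
\begin{itemize}
\item[(a)] $r_n\to\infty$ and $h_n=(1+o(1))\dfrac{M}{2\pi I_p\,r_n}$, so that $a_n/r_n\to0$;

\item[(b)] $h_n^{-1}u_n(r_n+a_n\xi_1,a_n\xi_2)\to w^*(\xi)$ in $C^1_{\rm loc}(\R^2)$;

\item[(c)] for large $n$ the set $\{\rho_n>0\}$ is a \underline{single solid torus} with $C^1$ boundary. For each $\delta\in(0,1)$ and all large $n$, its meridian section lies between the disks of radii $(1-\delta)a_n$ and $(1+\delta)a_n$ centred at $(r_n,0)$;

\item[(d)] the radius is determined by the speed through
\[
\kappa_n^2\,\omega(r_n)^2=(1+o(1))\frac{M}{8\pi^2r_n^3}\log\frac{r_n}{a_n}=(1+o(1))\frac{(3-p)M}{16\pi^2}\,\frac{\log r_n}{r_n^3}.
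\]
\end{itemize}
\end{theorem}

The theorem applies to all stars. Nothing is assumed about their energy, their stability or the number of their components. Formula (d) is the leading term of the classical relation for thin rings (\cite{Dys,Ost}).

For softer gases the picture is quite different.

\begin{theorem}\label{thm:soft}
Let $3<p<5$ and assume \eqref{H}. There is $C=C(p,M,\omega)$ such that every star satisfies
\[
\kappa+\beta\le C,\qquad \rho(x)\le C(1+|x|)^{-p}.
\]
If $D_n\to\infty$, then along a subsequence $\beta_n\to0$, $\kappa_n\to\kappa_\infty>0$ and $\rho_n\to\rho_\infty$ uniformly and in $L^1(\R^3)$. The limit has mass $M$, solves $\rho_\infty=[\Gamma*\rho_\infty-\kappa_\infty^2\Phi]_+^p$, and satisfies
\[
\rho_\infty(r,0)=(1+o(1))\Big(\frac M{4\pi r}\Big)^p\qquad\text{as }r\to\infty .
\]
\end{theorem}

Together these two results determine the end of the continuum. This is the only place where Theorem \ref{thm:SW} is used.

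\begin{theorem}\label{thm:end}
Let $p\in(1,5)$, $p\ne3$, and assume \eqref{H}. On the set $\mathcal K$ of Theorem \ref{thm:SW} the density is bounded and the support is unbounded. Moreover:
\begin{itemize}
\item[(i)] if $\frac43<\gamma<2$, then $\mathcal K$ contains stars with every value of $\kappa\ge0$, and all those with large $\kappa$ are thin solid tori as in Theorem \ref{thm:ring};
\item[(ii)] if $\frac65<\gamma<\frac43$, then $\kappa$ is bounded on $\mathcal K$, and $\mathcal K$ accumulates at a rotating star of mass $M$ and infinite extent as in Theorem \ref{thm:soft}.
\end{itemize}
\end{theorem}

The main obstacle in the proof of Theorem \ref{thm:ring} is that the analysis of \cite{BJWW} assumes integral bounds on the rescaled solutions, while here none is given. A priori a large star could be a thin disk, a long hollow cylinder, or a system of many rings.

Three steps remove these possibilities. First, every star is oblate on each sphere centred at the origin, which controls the region near the axis. Second, the logarithmic smallness of the height holds pointwise for all stars, with no integral bound. Third, a virial identity with a weight that changes sign at a critical radius gives a sharp lower bound for the total pressure. This bound yields the missing integral estimate, and it is compatible with one spike only.

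\subsection{Open problems}
Theorem \ref{thm:ring} fixes the shape of a fast star to leading order, and we expect the star to be unique for large $\kappa$. Our arguments do not cover the critical exponent $\gamma=\frac43$, or rotation laws which satisfy the assumptions of Theorem \ref{thm:SW} but not \eqref{H}. It would also be interesting to treat the continuum with prescribed angular momentum per unit mass constructed in \cite{SW2}, and the white dwarfs of \cite{SW3}.

\medskip

Section \ref{sec:prelim} contains the preliminary material, including the oblateness of stars. The pointwise bound on the height is proved in section \ref{sec:height}. Sections \ref{sec:fast}, \ref{sec:circle} and \ref{sec:ring} give the proof of Theorem \ref{thm:ring}, and section \ref{sec:soft} gives those of Theorems \ref{thm:soft} and \ref{thm:end}.

\section{Preliminaries}\label{sec:prelim}

From now on \eqref{H} is assumed. The letters $c,C$ denote positive constants which depend only on $p$, $M$ and $\omega$, unless a subscript shows a further dependence. We write $A\asymp B$ if $cA\le B\le CA$. The pressure and its integral are
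\[
P=\frac{[u]_+^{p+1}}{p+1},\qquad \Pi=\int_{\R^3}P\dd x .
\]

\subsection{The rotation law}
Let $\sigma=2\alpha-2>1$. By l'H\^opital's rule, $-r\Phi'/\Phi=r^2\omega^2/\Phi\to\sigma$ as $r\to\infty$. In particular $r\Phi\to0$. Since $\Phi>0$ everywhere, there is $K$ such that
\begin{equation}\label{K}
0\le-r\Phi'(r)\le K\min\{1,r^2\}\,\Phi(r)\qquad\text{for all } r\ge0 .
\end{equation}
Every star has $\beta>0$. Indeed $rV(r,0)\to M/4\pi$, so $\beta\le0$ would give $u(r,0)>0$ for all large $r$. Hence \eqref{K} holds for $q$ as well, and the functions $r^K\Phi$ and $r^Kq$ are nondecreasing. Also $\rho\in C^1_c(\R^3)$ and $V\in C^2(\R^3)$, and
\begin{equation}\label{onsupp}
\rho\le V^p\ \text{ in }\R^3,\qquad \beta\le q\le V\ \text{ on }\supp\rho .
\end{equation}

Next put $B=2r^2\omega^2-\Phi$. Then $B/\Phi\to2\sigma-1>1$, and $B'=r\omega^2(5+4r\omega'/\omega)<0$ for large $r$. We fix $\sigma'\in(1,\sigma)$ and $r_*\ge1$ such that
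\begin{equation}\label{B}
B\text{ and }r^{\sigma'}\Phi\text{ are strictly decreasing and }\Phi\le B\le C\Phi\ \text{ on }[r_*,\infty).
\end{equation}
For fixed $t>0$ we have $B(tr)/B(r)\to t^{-\sigma}$ as $r\to\infty$.

\subsection{Symmetry and oblateness}
The next lemma is classical. We recall the proof by moving planes in integral form (see \cite{GNN,CLO}).

\begin{lemma}\label{lem:planes}
Let $d\in\{2,3\}$, let $\Gamma_d$ be the fundamental solution of $-\Delta$ in $\R^d$, and let $e$ be a unit vector. Let $\rho\in C_c(\R^d)$, $\rho\not\equiv0$, satisfy $\rho=[\Gamma_d*\rho-q]_+^p$, where $q$ is continuous and invariant under translations along $e$. Then $\rho$ is symmetric about a hyperplane orthogonal to $e$, and it is nonincreasing along $e$ away from this hyperplane.
\end{lemma}

\begin{proof}
Let $V=\Gamma_d*\rho$, let $x^\lambda$ be the reflection of $x$ in $\{x\cdot e=\lambda\}$, and let $G_\lambda>0$ be the Green function of $\Sigma_\lambda=\{x\cdot e>\lambda\}$. For $x\in\Sigma_\lambda$,
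\[
V(x)-V(x^\lambda)=\int_{\Sigma_\lambda}G_\lambda(x,y)\big(\rho(y)-\rho(y^\lambda)\big)\dd y .
\]
The open set $A_\lambda=\{y\in\Sigma_\lambda:\rho(y)>\rho(y^\lambda)\}$ lies in $\supp\rho$. On it we have $0<\rho(y)-\rho(y^\lambda)\le C_\rho(V(y)-V(y^\lambda))$. Taking the supremum over $x\in A_\lambda$ in the formula above shows that either $A_\lambda$ is empty, or $|A_\lambda|$ exceeds a positive constant, locally uniformly in $\lambda$.

The number $\lambda_0=\sup\{\lambda:A_\lambda\ne\emptyset\}$ is finite, and $A_{\lambda_0}=\emptyset$ by continuity. If $\rho$ were not symmetric about $\{x\cdot e=\lambda_0\}$, the formula would give $V(x)<V(x^{\lambda_0})$ in $\Sigma_{\lambda_0}$. Then $|A_\lambda|\to0$ as $\lambda\to\lambda_0$, so $A_\lambda$ would be empty for $\lambda$ near $\lambda_0$, a contradiction. The monotonicity follows from $A_\lambda=\emptyset$ for $\lambda\ge\lambda_0$.
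\end{proof}

Oblateness of energy minimizers was studied in \cite{FT2}. We need the following pointwise form, valid for all stars.

\begin{proposition}\label{prop:oblate}
On each sphere centred at the origin, $V$, $u$ and $\rho$ are nonincreasing functions of $|z|$. Consequently:
\begin{itemize}
\item[(i)] $V(x)\le V(|x|,0)$ and $u(x)\le u(|x|,0)$ for all $x$, and $(D,0)\in\supp\rho$;
\item[(ii)] $|z|\le Z:=\dfrac M{4\pi\beta}$ on $\supp\rho$;
\item[(iii)] for $\delta\in(0,1)$, the cone $\{r\le\delta|x|\}$ carries at most the fraction $\delta^2$ of the integral of $\rho V$ over each such sphere.
\end{itemize}
\end{proposition}

\begin{proof}
Let $G_H$ and $G_Q$ be the Green operators of $H=\{z>0\}$ and $Q=\{x_1>0,\ z>0\}$. Their kernels satisfy $0<G_Q<G_H$ on $Q\times Q$. Put $k=p[u]_+^{p-1}$ and $\zeta=-\partial_zV$. The function $-\partial_z\rho=k\zeta$ is odd in $z$, and by Lemma \ref{lem:planes} it is nonnegative and nontrivial in $H$. Thus $\zeta=G_H[k\zeta]>0$ in $H$, and so
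\begin{equation}\label{strict}
G_Q[k\zeta]<\zeta\quad\text{in }Q .
\end{equation}

Let $\mathcal D=x_1\partial_z-z\partial_{x_1}$ and $\psi=\mathcal DV=\Gamma*\mathcal D\rho$. The function $\mathcal D\rho=k(\psi-\mathcal Dq)$ is odd in $x_1$ and in $z$, and $\mathcal Dq=\kappa^2\omega^2x_1z\ge0$ in $Q$. Hence $\psi_+\le G_Q[k\psi_+]$ in $Q$. Multiplying by $k\zeta$ and integrating, we get
\[
\int_Qk\psi_+\zeta\le\int_Qk\psi_+\,G_Q[k\zeta].
\]
By \eqref{strict} this forces $k\psi_+\equiv0$, whence $\psi_+\equiv0$. So $\mathcal DV\le0$ and $\mathcal Du=\psi-\mathcal Dq\le0$ in $Q$. On $\{x_2=0,\ x_1>0\}$ the operator $\mathcal D$ is the derivative with respect to the latitude. This proves the monotonicity and (i).

The mean of $V$ over the sphere through $x$ is at most $M/(4\pi|x|)$. The belt of points whose height is at most $|z|$ in modulus covers the fraction $|z|/|x|$ of this sphere, and on it $V\ge V(x)$. Hence $V(x)\le M/(4\pi|z|)$, and (ii) follows from \eqref{onsupp}. Finally, the cone in (iii) covers the fraction $1-\sqrt{1-\delta^2}\le\delta^2$ of each sphere, and $\rho V$ takes its smallest values there.
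\end{proof}

\subsection{The Emden solution and entire solutions}
Let $\phi$ be the unique positive solution of $-\Delta\phi=\phi^p$ in the unit disk of $\R^2$ which vanishes on the boundary. It is radial and decreasing (\cite{GNN}), and $\phi'(1)<0$. Set
\begin{equation}\label{wstar}
w^*(\xi)=\begin{cases}\phi(\xi),&|\xi|\le1,\\ \phi'(1)\log|\xi|,&|\xi|>1,\end{cases}
\qquad I_p=\int_{|\xi|<1}\phi^p=-2\pi\phi'(1).
\end{equation}
The Pohozaev identity gives $\frac1{p+1}\int\phi^{p+1}=I_p^2/8\pi$. The next result is contained in \cite[Section 2]{BJWW}. We include a short proof of the case that we use.

\begin{lemma}\label{lem:entire}
Let $w\in C^2(\R^2)$ be bounded above and solve $-\Delta w=[w]_+^p$, with $0<\int[w]_+^p<\infty$. Then $w(\xi)=t\,w^*(t^{\frac{p-1}2}(\xi-\xi_0))$ for some $t>0$ and $\xi_0\in\R^2$. In particular
\begin{equation}\label{masses}
\max w=t\phi(0),\qquad\int[w]_+^p=tI_p,\qquad\int\frac{[w]_+^{p+1}}{p+1}=\frac{(tI_p)^2}{8\pi}.
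\end{equation}
\end{lemma}

\begin{proof}
Let $v(\xi)=\frac1{2\pi}\int\log\frac{1+|\xi'|}{|\xi-\xi'|}\,[w(\xi')]_+^p\dd\xi'$. The kernel satisfies
\begin{equation}\label{kernel}
-\log(1+|\xi|)\le\log\frac{1+|\xi'|}{|\xi-\xi'|}\le\log(2+|\xi|)+\log_+\frac1{|\xi-\xi'|}.
\end{equation}
By the first inequality, the harmonic function $w-v$ is bounded above by a multiple of $\log(2+|\xi|)$, so it is constant. Fix a disk which carries three quarters of the integral of $[w]_+^p$. For $\xi'$ in this disk the kernel is $-\log|\xi|+O(1)$ as $|\xi|\to\infty$. Using the second inequality outside the disk, we find $v(\xi)\to-\infty$.

Hence $[w]_+^p$ has compact support and $w-\Gamma_2*[w]_+^p$ is constant. By Lemma \ref{lem:planes}, applied in every direction, $w$ is radial about the centre of mass of $[w]_+^p$. Uniqueness for the radial initial value problem gives the claim.
\end{proof}

\subsection{Virial identities and a potential estimate}
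In double integrals, $(r,z)$ and $(r',z')$ are the cylindrical coordinates of $x$ and $y$. We abbreviate $\rho(x)\rho(y)\dd x\dd y$ by $\dd\rho\dd\rho$.

\begin{lemma}\label{lem:virial}
Every star satisfies
\begin{equation}\label{vert}
\Pi=\frac1{8\pi}\iint\frac{(z-z')^2}{|x-y|^3}\dd\rho\dd\rho
\end{equation}
and, for every $\vartheta\in C^1(\R^3)$,
\begin{equation}\label{vir}
\int P\,(3\vartheta+x\cdot\nabla\vartheta)=\int\rho\,\vartheta\Big(\frac V2+rq'\Big)+\frac1{16\pi}\iint\frac{(\vartheta(x)-\vartheta(y))(|x|^2-|y|^2)}{|x-y|^3}\dd\rho\dd\rho .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla P=\rho\nabla V-\rho\nabla q$. Testing with a $C^1$ vector field $X$ and symmetrizing gives
\[
\int P\operatorname{div}X=\int\rho\,X\cdot\nabla q+\frac1{8\pi}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\dd\rho\dd\rho .
\]
The choice $X=(0,0,z)$ gives \eqref{vert}. For \eqref{vir} take $X=\vartheta x$ and use
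\[
2(X(x)-X(y))\cdot(x-y)=(\vartheta(x)+\vartheta(y))|x-y|^2+(\vartheta(x)-\vartheta(y))(|x|^2-|y|^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pot}
Let $f\ge0$ be axisymmetric with $\int f\le\mu$. Let $r=r(x)>0$, and suppose that $f\le H$ on $B_{r/2}(x)$. Then, with an absolute constant $C$,
\[
\Gamma*f(x)\le\frac{C\mu}r\log\Big(2+\frac{Hr^3}\mu\Big).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{layer}
\Gamma*f(x)=\frac1{4\pi}\int_0^\infty\Big(\int_{B_t(x)}f\Big)\frac{\dd t}{t^2}.
\end{equation}
For $t\le r/2$ there are at least $cr/t$ disjoint rotated copies of $B_t(x)$. So the inner integral is at most $C\min\{Ht^3,\mu t/r\}$. For $t>r/2$ it is at most $\mu$. Integrating in $t$ gives the claim.
\end{proof}

We also use a standard consequence of the Harnack inequality and interior estimates:
\begin{equation}\label{harnack}
v\le A\text{ and }|\Delta v|\le A\text{ in }B_{2s},\quad v(0)\ge0\qquad\Longrightarrow\qquad\|v\|_{C^{1,1/2}(B_s)}\le C_{A,s}.
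\end{equation}

\section{The height of a spike}\label{sec:height}

The following estimate says that, away from the axis, $u$ is smaller than the level $q$ by a logarithmic factor. It is a pointwise form of the phenomenon studied in \cite{DY,BJWW}. The choice of the point $y$ in the proof is the doubling argument of \cite{PQS}.

\begin{proposition}\label{prop:height}
There are $C$ and $\ell_0$ such that for every star, every $x$ with $r=r(x)>0$ and every $\ell\ge\ell_0$,
\[
u(x)\le\max\Big\{\Big(\frac\ell r\Big)^{\frac2{p-1}},\ \frac{Cq(r)}{\log\ell}\Big\}.
\]
\end{proposition}

\begin{proof}
We may assume that $u(x)>(\ell/r)^{2/(p-1)}$ and $u(x)\log\ell>q(r)$. Put $d(y)=r/2-|y-x|$, and let $y$ maximize $d^{2/(p-1)}u$ on $\overline{B_{r/2}(x)}$. Set $h=u(y)$ and $a=h^{-(p-1)/2}$. Then
\[
h\ge u(x),\qquad \frac r{2a}\ge\frac{d(y)}a\ge\frac\ell2,\qquad u\le2^{\frac2{p-1}}h\ \text{ on }B_{d(y)/2}(y).
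\]
For $\ell\ge8$ the last ball contains $B_{2a}(y)$. By \eqref{K}, on $B_{r/2}(x)$ we have $q\le Cq(r)$ and
\[
a|\nabla q|\le\frac{Ca\,q(r)}r\le Ch\,\frac{\log\ell}\ell\le Ch .
\]
Hence $v(\xi)=h^{-1}\big(V(y+a\xi)-q(r(y))\big)$ satisfies $v(0)=1$, $v\le C$ and $|\Delta v|\le C$ in $B_2$. By \eqref{harnack}, $|\nabla u|\le Ch/a$ on $B_a(y)$. So $u\ge h/2$ on $B_{c_0a}(y)$ for some constant $c_0\in(0,1)$.

For $2a\le t\le r$, the ball $B_t(y)$ contains at least $ct/a$ disjoint rotated copies of $B_{c_0a}(y)$. Therefore $\int_{B_t(y)}\rho\ge ch^pa^2t=cht$, and \eqref{layer} gives
\[
ch\log\frac\ell2\le ch\log\frac r{2a}\le V(y)\le h+Cq(r).
\]
If $\ell_0$ is large, it follows that $u(x)\le h\le Cq(r)/\log\ell$.
\end{proof}

\section{Large stars rotate fast}\label{sec:fast}

In sections \ref{sec:fast}--\ref{sec:ring} we assume $1<p<3$. By \eqref{layer} and \eqref{onsupp},
\[
\|V\|_\infty\le CM^{2/3}\|\rho\|_\infty^{1/3}\le C\|V\|_\infty^{p/3}.
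\]
Together with Lemma \ref{lem:pot}, this gives for every star
\begin{equation}\label{Vbound}
\|V\|_\infty+\|\rho\|_\infty\le C,\qquad V(x)\le\frac{C\log(2+r)}r .
\end{equation}
Taking $\ell=r^{(3-p)/4}$ in Proposition \ref{prop:height}, we also obtain
\begin{equation}\label{cold}
u(x)\le\frac{Cq(r)}{\log r}+r^{-\nu}\quad\text{for }r\ge C,\qquad\text{where }\nu=\frac{p+1}{2(p-1)}>1 .
\end{equation}
So the pressure is too weak to support a large star. The next proposition shows that rotation has to do it.

\begin{proposition}\label{prop:fast}
There are $\beta_0,c>0$ such that every star with $\beta\le\beta_0$ satisfies $\kappa^2\Phi(1/\beta)\ge c\beta$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of stars with $\beta\to0$ and $\kappa^2\Phi(1/\beta)=o(\beta)$. We omit the index $n$. Fix $\delta\in(0,1)$. Since $r^K\Phi$ is nondecreasing, \eqref{K} gives
\begin{equation}\label{slow}
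q=(1+o(1))\beta\quad\text{and}\quad r|q'|=o(\beta)\qquad\text{uniformly for }r\ge\delta^2/\beta .
\end{equation}
By \eqref{cold} and Proposition \ref{prop:oblate}(i), it follows that
\begin{equation}\label{slow2}
[u]_+=o(\beta)\qquad\text{uniformly for }|x|\ge\delta/\beta .
\end{equation}
The same two facts and \eqref{Vbound} give $V(x)\le Cq(|x|)+C(1+|x|)^{-\nu}$ for all $x$. Let $N=\max\{K,\nu,2\}$. The functions $s^Nq(s)$ and $s^N(1+s)^{-\nu}$ are nondecreasing. Hence, for large $n$,
\begin{equation}\label{slow3}
|x|^NV(x)\le C\delta^N\beta^{1-N}\qquad\text{for }|x|\le\delta/\beta,
\end{equation}
with $C$ independent of $\delta$.

Now take $\vartheta=|x|^N$ in \eqref{vir}. The double integral is nonnegative, so $J=\int\rho V|x|^N$ satisfies
\[
\frac J2\le\int\big((N+3)P+\rho\,r|q'|\big)|x|^N .
\]
By \eqref{K} and \eqref{onsupp}, the integrand is at most $C\rho V|x|^N$. We split the integral into three parts.
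\begin{itemize}
\item The ball $\{|x|\le\delta/\beta\}$ contributes at most $C\delta^N\beta^{1-N}$, by \eqref{slow3}.
\item The cone $\{r\le\delta|x|\}$ contributes at most $C\delta^2J$, by Proposition \ref{prop:oblate}(iii).
\item The rest contributes $o(1)J$, by \eqref{slow}, \eqref{slow2} and the bound $V\ge\beta$ on $\supp\rho$.
\end{itemize}
Thus $J\le C\delta^N\beta^{1-N}$ for small $\delta$ and large $n$. Since $V\ge\beta$ on the support and $\delta$ is arbitrary, we get $\int\rho\,(\beta|x|)^N\to0$.

Let $t=M/(16\pi\beta)$. Then the mass in $B_t(0)$ tends to $M$, and so
\[
V(t,0)\ge\frac{M-o(1)}{8\pi t}=(2-o(1))\beta .
\]
On the other hand, $V(t,0)\le(1+o(1))\beta$ by \eqref{slow} and \eqref{slow2}. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:equiv}
For a sequence of stars, the conditions $\kappa_n\to\infty$, $D_n\to\infty$ and $\beta_n\to0$ are equivalent. If they hold, then $\min_{\supp\rho_n}r\to\infty$.
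\end{corollary}

\begin{proof}
On the support, $\kappa^2\Phi(r)\le V\le C$. So $\kappa_n\to\infty$ implies $\min_{\supp\rho_n}r\to\infty$, and hence $D_n\to\infty$. Next, $\beta\le V(D,0)\le C\log(2+D)/D$, so $D_n\to\infty$ implies $\beta_n\to0$. Finally, if $\beta_n\to0$, then $\kappa_n^2\ge c\beta_n/\Phi(1/\beta_n)\to\infty$, because $r\Phi(r)\to0$.
\end{proof}

\section{Concentration near a circle}\label{sec:circle}

In this section and the next we consider a sequence of stars with $\kappa_n\to\infty$. We omit the index where possible, take $n$ large, and put
\[
L=\log(1/\beta)\to\infty .
\]
By Corollary \ref{cor:equiv}, the support lies in $\{r\ge r_*\}$.

\subsection{The critical radius}
On the support we have $\beta\le C\log(2+r)/r$, so $\log r\le2L$ and $V\le CL/r$ there. For $r_*\le r\le1/\beta$, \eqref{B} and Proposition \ref{prop:fast} give
\begin{equation}\label{inner}
\kappa^2\Phi(r)\ge c\beta(\beta r)^{-\sigma'} .
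\end{equation}
Since $\kappa^2\Phi\le V$ on the support, we get $(\beta r)^{\sigma'-1}\ge c/L$ there. In particular $\log r\ge L/2$ and $r^{-\nu}=o(\beta/L)$ on the support. Thus \eqref{cold} yields
\begin{equation}\label{coldL}
u\le\frac{Cq}L,\qquad P\le\frac{C\rho q}L\qquad\text{on }\supp\rho .
\end{equation}

Consider the function
\[
b(r)=\frac{q(r)}2+rq'(r)=\frac12\big(\beta-\kappa^2B(r)\big).
\]
By \eqref{B} it is increasing on $[r_*,\infty)$. Since $\beta/\kappa^2\to0$, it has exactly one zero $R=R_n$ in this interval, and $R\to\infty$. From $\kappa^2B(R)=\beta$ and \eqref{B} we get $c\beta\le\kappa^2\Phi(R)\le\beta$. Therefore
\begin{equation}\label{qR}
q(r)\le C\beta\ \text{ for }r\ge R/2,\qquad q(r)\ge c\beta\max\{1,R/r\}\ \text{ for }r\ge r_* .
\end{equation}
If $R\le1/\beta$, then \eqref{inner} at $r=R$ gives $\beta R\ge c$. So $\beta R\ge c$ in all cases, that is,
\begin{equation}\label{ZR}
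Z\le CR .
\end{equation}

For $\eta\in(0,\frac14]$ let $S_\eta=\{x:|r-R|\le\eta R\}$. We claim that for large $n$
\begin{equation}\label{coerc}
(r^2-R^2)\,b(r)\ge0\ \text{ on }\supp\rho,\qquad (r^2-R^2)\,b(r)\ge c_\eta\,q(r)(r^2+R^2)\ \text{ on }\supp\rho\setminus S_\eta .
\end{equation}
The first inequality holds because $b$ is increasing. For the second it suffices to show that $|b|\ge c_\eta q$. If $r\ge(1+\eta)R$, then
\[
2b(r)\ge2b((1+\eta)R)=\beta\big(1-(1+\eta)^{-\sigma}+o(1)\big),
\]
while $q(r)\le C\beta$. If $r_*\le r\le(1-\eta)R$, then
\[
\beta=\kappa^2B(R)\le\big((1-\eta)^\sigma+o(1)\big)\kappa^2B(r).
\]
Hence $-b(r)\ge c_\eta\kappa^2B(r)$, while $q(r)\le2\kappa^2B(r)$. This proves \eqref{coerc}.

\subsection{A sharp lower bound for the pressure}

\begin{proposition}\label{prop:pressure}
We have $\beta R\asymp L$ and $\int_{\R^3\setminus S_\eta}\rho\le C_\eta/L$. Moreover
\begin{equation}\label{sharp}
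\Pi\ge(1-o(1))\frac{M^2}{16\pi^2R}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\vartheta=r^2-R^2$ in \eqref{vir}, and use $\rho V=(p+1)P+\rho q$. We obtain
\[
2R^2\Pi+\frac{9-p}2\int P\vartheta=\int\rho\,\vartheta\,b+\frac1{16\pi}\iint\frac{(r^2-r'^2)^2+(r^2-r'^2)(z^2-z'^2)}{|x-y|^3}\dd\rho\dd\rho .
\]
By Proposition \ref{prop:oblate}(ii), on the support
\[
|(r^2-r'^2)(z^2-z'^2)|\le\eta(r^2-r'^2)^2+\frac{Z^2}\eta(z-z')^2 .
\]
The integral of the last term is given by \eqref{vert}. Next, $|\vartheta|\le3\eta R^2$ on $S_\eta$, so \eqref{coldL} gives
\[
\frac{9-p}2\int P\vartheta\le12\eta R^2\Pi+\frac CL\int_{\R^3\setminus S_\eta}\rho\,q\,r^2 .
\]
For large $n$ the last term is absorbed by \eqref{coerc}. We arrive at
\begin{equation}\label{main}
\frac{c_\eta R^2}2\int_{\R^3\setminus S_\eta}\rho q+\frac{1-\eta}{16\pi}\iint\frac{(r^2-r'^2)^2}{|x-y|^3}\dd\rho\dd\rho\le\Big(2+12\eta+\frac{Z^2}{2\eta R^2}\Big)R^2\Pi .
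\end{equation}

\emph{Step 1: the first term.} By \eqref{ZR} and \eqref{main}, $\int_{\R^3\setminus S_\eta}\rho q\le C_\eta\Pi$. With $\eta=\frac14$, the bounds \eqref{coldL} and \eqref{qR} then give $\Pi\le\frac CL\int\rho q\le\frac CL(\beta+\Pi)$. Since $q\ge\beta$, we conclude that
\begin{equation}\label{Piup}
\Pi\le\frac{C\beta}L,\qquad\int_{\R^3\setminus S_\eta}\rho\le\frac{C_\eta}L .
\end{equation}
In particular $S_{1/4}$ meets the support. There $\beta\le V\le CL/r$, and so $\beta R\le CL$.

\emph{Step 2: the second term.} On $S_\eta\times S_\eta$ we have $(r^2-r'^2)^2\ge4(1-\eta)^2R^2(r-r')^2$. Put $d^2=(r-r')^2+(z-z')^2$. Combining \eqref{main} with \eqref{vert}, we find
\begin{equation}\label{dd}
\frac1{8\pi}\iint_{S_\eta\times S_\eta}\frac{d^2}{|x-y|^3}\dd\rho\dd\rho\le\Big[1+\frac1{(1-\eta)^3}\Big(1+6\eta+\frac{Z^2}{4\eta R^2}\Big)\Big]\Pi .
\end{equation}
If $\varphi\in[-\pi,\pi]$ is the difference of the azimuths of $x$ and $y$, then $|x-y|^2\le d^2+rr'\varphi^2$. For $d>0$,
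\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{d^2\dd\varphi}{(d^2+rr'\varphi^2)^{3/2}}=\frac1{\sqrt{d^2+\pi^2rr'}} .
\]
By axial symmetry and \eqref{Piup}, the left side of \eqref{dd} is therefore at least
\[
\frac{(M-o(1))^2}{8\pi\sqrt{4\eta^2R^2+4Z^2+\pi^2(1+\eta)^2R^2}} .
\]
With $\eta=\frac14$ and \eqref{ZR} this gives $\Pi\ge c/R$. Hence $\beta R\ge cL$ by \eqref{Piup}, and consequently $Z/R\to0$. Returning to \eqref{dd}, and letting first $n\to\infty$ and then $\eta\to0$, we obtain \eqref{sharp}.
\end{proof}

\subsection{No matter away from the circle}

\begin{proposition}\label{prop:tube}
There are numbers $\tau_n\to0$ such that $\supp\rho_n\subset T_n=\{|r-R|+|z|\le\tau_nR\}$. Moreover $\max u\asymp1/R$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,\frac18]$ and suppose that $x\in\supp\rho\setminus S_{2\eta}$. The matter in $S_\eta$ is at distance at least $\eta R$ from $x$. To the remaining matter we apply Lemma \ref{lem:pot} with $\mu=C_\eta/L$. As $\log r\le2L$, this gives
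\[
V(x)\le\frac M{4\pi\eta R}+\frac{C_\eta}{Lr}\log(2+CLr^3)\le C_\eta\max\Big\{\frac1R,\frac1r\Big\}.
\]
But $V(x)\ge q(r)\ge cL\max\{1/R,1/r\}$, by \eqref{qR} and $\beta R\asymp L$. This is impossible for large $n$. Since also $Z/R\to0$, the first claim follows.

Now \eqref{coldL} and \eqref{qR} give $\max u\le C\beta/L\le C/R$. Conversely, $M\max u\ge(p+1)\Pi\ge c/R$ by \eqref{sharp}.
\end{proof}

\section{The proof of Theorem \ref{thm:ring}}\label{sec:ring}

The density bound is \eqref{Vbound}, and the equivalence of the three conditions is Corollary \ref{cor:equiv}. It remains to prove (a)--(d). Since the limits are explicit, we may pass freely to subsequences.

By Proposition \ref{prop:oblate}, $u$ attains its maximum on $\{z=0\}$. Let $r_n$, $h=h_n$ and $a=a_n$ be as in the statement. Propositions \ref{prop:pressure} and \ref{prop:tube} give
\begin{equation}\label{scales}
\frac{r_n}R\to1,\qquad h\asymp\frac1R,\qquad\frac aR\asymp R^{-\frac{3-p}2},\qquad\log R=(1+o(1))L .
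\end{equation}
Following \cite{BJWW}, we normalize by the actual height and set
\[
w_n(\xi)=\frac1h\,u(r_n+a\xi_1,a\xi_2)\le w_n(0)=\phi(0),\qquad m_n=\int[w_n]_+^p\dd\xi,\qquad E_n=\int\frac{[w_n]_+^{p+1}}{p+1}\dd\xi .
\]
We have $h^pa^2=h$, and $r=(1+o(1))R$ uniformly on the support. Hence
\begin{equation}\label{MP}
M=(1+o(1))\,2\pi Rh\,m_n,\qquad\Pi=(1+o(1))\,2\pi Rh^2E_n .
\end{equation}
In particular $m_n$ is bounded, which is the integral bound needed for the blow up analysis. Moreover \eqref{sharp} becomes
\begin{equation}\label{Elow}
E_n\ge(1-o(1))\frac{m_n^2}{8\pi}.
\end{equation}
Finally, \eqref{K} and \eqref{qR} show that for $r\ge R/2$
\begin{equation}\label{qflat}
\frac{a|q'(r)|}h\le\frac{CLa}R\to0 .
\end{equation}

\medskip

{\bf Step 1: only one spike carries mass.}
Fix $t_0\in(0,1)$ with $t_0\phi(0)/(p+1)\le I_p/8\pi$. Let $\xi_n$ be any sequence with $w_n(\xi_n)\ge t_0\phi(0)$, and let $y_n\in\R^3$ be the corresponding point with $x_2=0$, $x_1>0$.

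By \eqref{qflat} and \eqref{harnack}, the functions $h^{-1}\big(V(y_n+a\,\cdot)-q(r(y_n))\big)$ subconverge in $C^1_{\rm loc}(\R^3)$. The limit solves $-\Delta w=[w]_+^p$. It does not depend on the azimuthal direction, because $a/R\to0$. Hence $w_n(\xi_n+\cdot)$ subconverges in $C^1_{\rm loc}(\R^2)$ to a solution $w$ as in Lemma \ref{lem:entire}, with parameter $t\in[t_0,1]$. By \eqref{masses},
\begin{equation}\label{each}
\int[w]_+^p\ge t_0I_p,\qquad\int\frac{[w]_+^{p+1}}{p+1}\le\frac{I_p}{8\pi}\int[w]_+^p .
\end{equation}
For $\xi_n=0$ the limit is $w^*$. This proves (b) and shows that $m_n\ge I_p-o(1)$.

Since $m_n$ is bounded, the first inequality in \eqref{each} bounds the number of such sequences whose mutual distances diverge. Choose a maximal family $\xi_n^1=0,\xi_n^2,\dots,\xi_n^k$, along a subsequence. By maximality there is $A$ such that the disks $B_A(\xi_n^j)$ cover $\{w_n\ge t_0\phi(0)\}$. We take $A$ so large that $B_A(0)$ also contains the positivity set of each of the $k$ limits. The disks are disjoint for large $n$.

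Inside these disks we use the second inequality in \eqref{each}. Outside them, $[w_n]_+^{p+1}/(p+1)\le\frac{I_p}{8\pi}[w_n]_+^p$ by the choice of $t_0$. Altogether,
\[
E_n\le\frac{I_p}{8\pi}\,m_n+o(1).
\]
Comparison with \eqref{Elow} gives $m_n\le I_p+o(1)$. Therefore
\begin{equation}\label{onemass}
m_n\to I_p,\qquad\int_{|\xi|>2}[w_n]_+^p\to0 .
\end{equation}
Now (a) follows from \eqref{scales} and \eqref{MP}.

\medskip

{\bf Step 2: there are no secondary spikes.}
It remains to exclude components of vanishing mass. As in \cite{BJWW}, we do this with Green's formula.

We have $V(r,z)=\iint\mathcal G\,\rho(r',z')\dd r'\dd z'$. With $d^2=(r-r')^2+(z-z')^2$, and for both points in $T_n$, the kernel satisfies
\[
\mathcal G=\frac{r'}{4\pi}\int_{-\pi}^\pi\frac{\dd\varphi}{\sqrt{d^2+4rr'\sin^2(\varphi/2)}}=\frac1{2\pi}\sqrt{\frac{r'}r}\,\log\frac Rd+O(1)=\frac1{2\pi}\log\frac Rd+O(1).
\]
In the last step we used $|\sqrt{r'/r}-1|\le Cd/R$. So, at the points $\xi$ which correspond to $T_n$,
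\begin{equation}\label{green}
\frac Vh=\frac1{2\pi}\int\log\frac R{a|\xi-\xi'|}\,[w_n(\xi')]_+^p\dd\xi'+O(1).
\end{equation}
Subtracting the same formula at $\xi=0$ and using \eqref{qflat}, we obtain
\begin{equation}\label{green2}
w_n(\xi)\le C+\frac1{2\pi}\int\log\frac{|\xi'|}{|\xi-\xi'|}\,[w_n(\xi')]_+^p\dd\xi'+\frac{CLa|\xi|}R .
\end{equation}

Let $|\xi|\ge4$. For $|\xi'|\le2$ the kernel in \eqref{green2} is at most $\log(4/|\xi|)$. For $|\xi'|>2$ we use the upper bound in \eqref{kernel}, together with \eqref{onemass} and $w_n\le\phi(0)$. Thus the second term on the right is at most $C-(\frac{I_p}{2\pi}-o(1))\log|\xi|$.

The last term in \eqref{green2} is $o(1)\log|\xi|$, uniformly. Indeed, for $|\xi|\le(R/a)^{1/2}$ it tends to zero by \eqref{scales}. For larger $|\xi|$ it is at most $C\tau_nL$, while $\log|\xi|\ge cL$.

Hence, for large $n$,
\[
w_n(\xi)\le C-\frac{I_p}{4\pi}\log|\xi|\qquad\text{at all points of $T_n$ with }|\xi|\ge4 .
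\]
As the support lies in $T_n$, the set $\{w_n>0\}$ is contained in a fixed disk. On that disk $w_n\to w^*$ in $C^1$. The limit $w^*$ is positive for $|\xi|<1$ and negative for $|\xi|>1$, and $\phi'(1)<0$. So for large $n$ the set $\{w_n>0\}$ is bounded by a single $C^1$ radial graph, which converges to the unit circle. This proves (c).

\medskip

{\bf Step 3: the speed.}
Since $\{w_n>0\}$ is uniformly bounded, \eqref{green} at $\xi=0$ gives
\[
q(r_n)=V(r_n,0)-h\phi(0)=\frac{hm_n}{2\pi}\log\frac Ra+O(h)=(1+o(1))\frac M{4\pi^2R}\log\frac Ra .
\]
On the other hand, $b(R)=0$ means that $q(R)=2\kappa^2R^2\omega(R)^2$. Since $r_n/R\to1$, \eqref{K} and \eqref{H} give $q(r_n)/q(R)\to1$ and $\omega(r_n)/\omega(R)\to1$. Together with \eqref{scales}, this proves (d). \qed

\section{The proofs of Theorems \ref{thm:soft} and \ref{thm:end}}\label{sec:soft}

We use the Liouville theorem of Gidas and Spruck (\cite{GS}): for $1<p<5$, the only nonnegative $C^2$ solution of $-\Delta v=v^p$ in $\R^3$ is $v\equiv0$.

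\begin{proof}[Proof of Theorem \ref{thm:soft}]
Let $3<p<5$, and put $q_0=q(0)=\max q$.

\emph{Step 1: a bound away from the origin.} The number $\Lambda=\sup_x\frac{r^2}{1+r}V(x)$ is finite. On $B_{r/2}(x)$ we have $\rho\le V^p\le C\Lambda^p(1+r)^pr^{-2p}$. By Lemma \ref{lem:pot},
\[
\frac{r^2}{1+r}V(x)\le\frac{Cr}{1+r}\log\big(2+C\Lambda^p(1+r)^pr^{3-2p}\big)\le C\log(2+\Lambda).
\]
The last inequality uses $p>3$ when $r\ge1$, and the factor $r$ in front of the logarithm when $r\le1$. Hence $\Lambda\le C$, and Proposition \ref{prop:oblate}(i) gives
\begin{equation}\label{decay}
V(x)\le C\,\frac{1+|x|}{|x|^2}.
\end{equation}

\emph{Step 2: $\|V\|_\infty\le Cq_0$.} Otherwise there are stars with $H_n=\max V_n=V_n(x_n)$ and $q_{0,n}/H_n\to0$. The functions $H_n^{-1}V_n(x_n+H_n^{-(p-1)/2}\,\cdot)$ then subconverge in $C^1_{\rm loc}(\R^3)$ to a solution of $-\Delta v=v^p$ with $0\le v\le v(0)=1$. This contradicts the Liouville theorem.

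\emph{Step 3: $q_0\le C$.} Suppose that $q_0\to\infty$ along a sequence of stars. Since $q(r)\ge q_0\Phi(r)/\Phi(0)$, the bound \eqref{decay} shows that the support eventually avoids any given shell $\{\delta\le|x|\le t\}$. By \eqref{decay} again, the mass in $\{|x|\ge t\}$ is at most $Ct^{3-p}$ for $t\ge1$. So the mass outside any fixed ball $B_\delta(0)$ tends to zero. In view of \eqref{K}, this implies
\begin{equation}\label{twoterms}
\int\rho V\ge\int\rho q\ge cq_0,\qquad\int\rho\,r|q'|\le Kq_0\int\rho\min\{1,r^2\}=o(q_0).
\end{equation}

Fix $\ell\ge\ell_0$. By Propositions \ref{prop:height} and \ref{prop:oblate}(i), we have $u\le Cq_0/\log\ell$ outside a ball of radius $C_\ell\,q_0^{-(p-1)/2}$ centred at the origin. Inside this ball, $u\le Cq_0$ by Step 2. Therefore
\[
\Pi\le\frac{Cq_0}{\log\ell}+C_\ell\,q_0^{\frac{5-p}2}.
\]
As $p>3$ and $\ell$ is arbitrary, $\Pi=o(q_0)$. But \eqref{vir} with $\vartheta=1$ reads $3\Pi+\int\rho\,r|q'|=\frac12\int\rho V$, which contradicts \eqref{twoterms}.

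Since $q_0=\kappa^2\Phi(0)+\beta$, Steps 1--3 give $\kappa+\beta\le C$ and $V\le C(1+|x|)^{-1}$. The bound on $\rho$ follows from \eqref{onsupp}.

\emph{Step 4: the limit.} If $D_n\to\infty$, then $\beta_n\le V_n(D_n,0)\to0$. The functions $V_n$ are bounded in $C^1(\R^3)$, and $\rho_n\le C(1+|x|)^{-p}\in L^1(\R^3)$. So along a subsequence $\kappa_n\to\kappa_\infty$ and $\rho_n\to\rho_\infty$ uniformly and in $L^1$. The limit has mass $M$ and solves $\rho_\infty=[\Gamma*\rho_\infty-\kappa_\infty^2\Phi]_+^p$.

If $\kappa_\infty=0$, then $\Gamma*\rho_\infty$ would contradict the Liouville theorem. So $\kappa_\infty>0$. Finally, the decay of $\rho_\infty$ gives $|x|\,\Gamma*\rho_\infty(x)\to M/4\pi$ as $|x|\to\infty$. Since $r\Phi(r)\to0$, the stated behaviour of $\rho_\infty(r,0)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
By Theorems \ref{thm:ring} and \ref{thm:soft}, the density is bounded on $\mathcal K$. So by Theorem \ref{thm:SW} there are stars in $\mathcal K$ with $D_n\to\infty$.

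If $1<p<3$, then $\kappa_n\to\infty$ by Theorem \ref{thm:ring}. Since $\mathcal K$ is connected and contains a star with $\kappa=0$, every value $\kappa\ge0$ is attained on it. Theorem \ref{thm:ring} applies to every sequence of stars with $\kappa_n\to\infty$, so all stars with large $\kappa$ are thin solid tori. This proves (i).

If $3<p<5$, then (ii) follows from Theorem \ref{thm:soft}, applied to the same sequence.
\end{proof}

\end{document}
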